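\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KM}{E^{\mathrm{KM}}_T}
\newcommand{\Me}{E^{\mathrm{Me}}_T}
\newcommand{\Ind}{E^{\mathrm{ind}}_T}
\newcommand{\ball}{\mathbb{B}}

\begin{document}

\title{\textsc{Strategic Stability and the Folk Theorem for Finitely Repeated Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The folk theorem for finitely repeated games relies on threats that forward induction may undermine. We settle whether the theorem survives strategic stability in the sense of Kohlberg and Mertens. It does not. For an open set of stage games satisfying its hypotheses, all stable payoffs of the $T$-fold repetition lie within $O(1/T)$ of one static equilibrium payoff, which may be inefficient. Yet stability does not always select. If the stage game has common interests, a regular completely mixed equilibrium, and a full-dimensional feasible set, then every feasible and individually rational payoff is a limit of payoffs of equilibrium components with nonzero index, and hence of Mertens-stable sets. Both results allow all mixed strategies and use no public randomization.

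\bigskip
\noindent\textbf{JEL-Classifications:} C72, C73.
\end{abstract}

\section{Introduction}

What does a player mean when he deviates in a repeated game? Has he made a mistake, after which he expects to be punished? Or is he announcing that he expects a continuation good enough to justify the deviation? Subgame perfection permits the first reading. With it, Beno\^{\i}t and Krishna (1985) showed under mild conditions that any feasible and individually rational payoff can be approximated in a long finitely repeated game. Forward induction insists on the second reading whenever it is available. How much of the folk theorem is then left?

This question goes back to van Damme (1989) and Osborne (1990), who applied the strategic stability of Kohlberg and Mertens (1986) to finitely repeated games. Van Damme showed in examples that stability removes familiar subgame perfect paths. Osborne showed that in repeated coordination games, a stable path made up of pure static equilibria must be nearly efficient. In the other direction, Gul and Pearce (1996) showed that forward induction loses its force once public randomization is added.

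These results do not decide whether the folk theorem holds for stable outcomes of the repeated game itself. The elimination of some paths says little about payoffs, because a long game has many paths with nearly the same payoff. Moreover, the players' own mixed actions are lotteries, and these might do the work of a public device.

We show that the folk theorem fails under stability, and that the failure is robust. There is an open set of stage games for which subgame perfect payoffs fill the feasible and individually rational set while stable payoffs shrink to a point (Theorem~\ref{anti} and Corollary~\ref{near}). That point can be inefficient. After duplicating actions, we find such games arbitrarily close to any dominance solvable game. Near the prisoners' dilemma, the point is mutual defection.

We also show that the folk theorem holds in full on another open set, which consists of common interest games with a completely mixed equilibrium (Theorem~\ref{folk}). This set includes generic stag hunts and generic two-player coordination games with a Pareto dominant equilibrium. So in games where the study of pure paths suggests that stability implies efficiency, it turns out to put no restriction at all on limit payoffs.

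Three features of the analysis deserve mention at the outset. First, there are several definitions of stability. We prove the negative result for the weak original definition and the positive result for components of nonzero index, so both results apply to every notion in between, including that of Mertens (1989). Second, we do not restrict the strategies or the shape of equilibrium paths. Third, genericity always refers to the stage game. The repeated game has many payoff ties, and we do not perturb them away.

Section~\ref{examples} presents both phenomena in a stag hunt. Section~\ref{model} defines stable payoffs, and Section~\ref{results} states the results. Section~\ref{discussion} takes up their scope and the related literature. The appendix contains all proofs.

\section{Two Illustrating Examples\label{examples}}

\noindent\textbf{Example 1.} Each of two players hunts stag ($S$) or hare ($H$):
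\[
\begin{array}{c|cc}
 & S & H\\ \hline
S & 4,4 & 0,3\\
H & 3,0 & 2,2
\end{array}
\]
The feasible and individually rational payoffs form the quadrilateral with vertices $(2,2)$, $(3.5,2)$, $(4,4)$, and $(2,3.5)$. It is convenient to count \emph{losses} relative to $(4,4)$. In the mixed equilibrium, each player chooses $S$ with probability $2/3$ and loses $4/3$.

Play the game twice. In the second period, let the players use the mixed equilibrium after $(H,S)$ and play $(S,S)$ otherwise. In the first period both are indifferent if player 1 chooses $S$ with probability $10/13$ and player 2 does so with probability $6/13$. Their total losses are $28/13$ and $16/13$, although every static equilibrium treats them equally.

This outcome leaves nothing to signal. Both actions are expected in the first period, and a departure from $(S,S)$ in the second period cannot pay. Theorem~\ref{folk} shows that outcomes of this kind, in which the players mix completely for a history-dependent length of time and then play $(S,S)$, approximate the entire quadrilateral.

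\bigskip
\noindent\textbf{Example 2.} Now let player 1, while choosing $S$ or $H$, publicly burn an amount $c\in\{0\}\cup\{1.0,1.1,\dots,12.0\}$ of his own payoff. The new actions are strictly dominated, and the folk theorem still holds for subgame perfect equilibrium. But by Theorem~\ref{anti}, in any stable outcome the expected number of periods in which the players fail to play $(S,S)$ without burning is less than $13$, whatever the horizon.

Here is the intuition. Suppose that a player who trembles hunts stag ever after. Then a deviation that is a mistake for player 1 is followed by perfect coordination. Any sacrifice smaller than his equilibrium loss must therefore be optimal for him, and its expected continuation loss must make up the difference exactly. As the amount burnt varies, these expected continuation losses run through a fine grid. However, each continuation loss is either zero or at least one, and the only lottery available to average them is the current mixed action of player 2. As long as continuation losses are bounded, one lottery cannot produce a fine grid. This keeps the loss bounded when one more period is added.

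Next, let the players play a prisoners' dilemma in each period alongside a copy of this game with very small stakes. The threat of many periods of hare hunting supports cooperation in subgame perfect equilibrium. Under the trembles just described, the total loss that can be threatened stays below the one-period gain from defecting. Cooperation is not stable at any horizon.

\section{Finitely Repeated Games and Stable Sets\label{model}}

\subsection{Repeated Games}

A stage game $G$ has $n\ge2$ players, finite action sets $A_i$ with $|A_i|\ge 2$, and payoffs $u:A\to\R^n$, where $A=\prod_iA_i$. Functions on $A$ are extended to profiles of independent mixed actions by taking expectations. Let
\[
\mathcal F=\Big\{v\in\operatorname{conv}u(A): v_i\ge\min_{\alpha_{-i}}\max_{a_i}u_i(a_i,\alpha_{-i})\text{ for all }i\Big\}.
\]
We call $G$ \emph{full-dimensional} if $\operatorname{conv}u(A)$ has nonempty interior.

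In $G^T$ the stage game is played $T$ times, past action profiles are observed, and payoffs are averaged. An \emph{outcome} is a probability distribution on $A^T$. We pass between mixed and behavior strategies by Kuhn's theorem. Limits of sets refer to the Hausdorff distance.

The folk theorem of Beno\^{\i}t and Krishna (1985), in the version for unobserved mixed strategies due to Gossner (1995), is the following. \emph{If $\mathcal F$ has nonempty interior and each player has two distinct Nash equilibrium payoffs in $G$, then the set of subgame perfect payoffs of $G^T$ converges to $\mathcal F$.}

\subsection{Stable Sets}

Consider a finite game in normal form. Given a completely mixed profile $\tau$ and numbers $\varepsilon_i\in(0,1)$, the \emph{perturbed game} replaces each strategy $\sigma_i$ by $(1-\varepsilon_i)\sigma_i+\varepsilon_i\tau_i$.

\begin{defin}[Prestable set]
A closed set of Nash equilibria is prestable if, for each of its neighborhoods, there is $\bar\varepsilon>0$ such that every perturbed game with all $\varepsilon_i<\bar\varepsilon$ has an equilibrium in that neighborhood.
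\end{defin}

The stable sets of Kohlberg and Mertens (1986) are the minimal prestable sets. About the stable sets of Mertens (1989) we need only that they exist in every finite game, are connected, and are prestable.

The \emph{index} of a connected component of Nash equilibria is its fixed point index under the best reply correspondence or, equivalently, under Nash's map. See Ritzberger (1994) for the index of components and McLennan (2018) for the fixed point index. A component with nonzero index contains a Mertens-stable set (Demichelis and Ritzberger, 2003). It is also hyperstable (Govindan and Wilson, 2005).

\subsection{Stable Payoffs}

\begin{defin}[Stable payoffs]
A vector $v$ belongs to $\KM$ if $G^T$ has a prestable set all of whose members yield $v$. It belongs to $\Me$ if this set can be chosen Mertens-stable. It belongs to $\Ind$ if $G^T$ has a component of nonzero index whose members all induce the same outcome, with payoff $v$.
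\end{defin}

Nash payoffs of $G^T$ are feasible and individually rational, so
\begin{equation}\label{chain}
\Ind\subseteq\Me\subseteq\KM\subseteq\mathcal F .
\end{equation}
Because of ties, payoffs could vary within a stable set of $G^T$. With two players this is exceptional for connected sets. The following is an application of Mas-Colell (2010); we reproduce the short argument in the appendix.

\begin{prop}\label{generic}
Let $n=2$. For Lebesgue almost every stage game and every $T$, the game $G^T$ has finitely many equilibrium payoffs. In particular, payoffs are constant on each Mertens-stable set, and $\Me\ne\emptyset$.
\end{prop}

\section{Stable Payoffs in Long Games\label{results}}

Both results involve a distinguished profile $a^*\in A$. We write
\[
\ell(a)=u(a^*)-u(a)
\]
for the vector of \emph{losses} at $a$. In the repeated game, losses are summed over periods. A total loss $y$ thus corresponds to the average payoff $u(a^*)-y/T$.

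\subsection{Failure of the Folk Theorem}

The next definition extracts what matters in Example 2. There is a set of profiles $B$ on which $a^*$ is best for everyone, player 1 has a finely spaced ladder of costly actions, and actions outside $B$ are dominated by a wide margin. We omit the actions of players $j\ge3$ from the notation when they equal $a_j^*$.

\begin{defin}[Ladder game]\label{ladder}
Let $B=\prod_iB_i\subseteq A$ contain $a^*$, with $B_j=\{a_j^*\}$ for $j\ge3$. Let $0<g\le\min\{L,D\}$, and put
\[
N=|B_2|,\qquad \eta=\frac{D}{(1+D/g)^N-1},\qquad M=\frac{L(D+L)}{g}.
\]
We call $G$ a ladder game with these data if the following hold.
\begin{itemize}
\item[(L1)] For $a\in B\setminus\{a^*\}$, we have $\ell_1(a)\ge g$ and $0\le\ell_i(a)\le L$ for $i\ge2$. For $b\in B_2\setminus\{a_2^*\}$, we have $\ell_1(a_1^*,b)\le L$ and $\ell_2(a_1^*,b)>0$.
\item[(L2)] There are actions $a_1^0,\dots,a_1^r\in B_1$ such that, for all $b\in B_2$ and $0\le j<r$,
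\[
\ell_1(a_1^0,b)\le D-g,\qquad \ell_1(a_1^r,b)\ge D+L,\qquad \ell_1(a_1^{j+1},b)-\ell_1(a_1^j,b)<\eta .
\]
\item[(L3)] $B$ is obtained from $A$ by a finite, possibly empty, sequence of deletions of single actions. For each deleted action, some mixed action of the same player pays over $M$ more against every remaining profile of the opponents.
\end{itemize}
\end{defin}

\begin{theo}\label{anti}
Let $G$ be a ladder game and $T\ge1$. Every prestable set of $G^T$ contains an equilibrium in which play stays in $B$, the expected number of periods with a profile other than $a^*$ is at most $(D+L)/g$, and each player's total loss lies in $[0,M]$. Consequently,
\[
\KM\subseteq u(a^*)-[0,M/T]^n .
\]
\end{theo}

The first assertion covers stable sets on which payoffs vary. No sequence of such sets can have all its payoffs converge to a vector other than $u(a^*)$.

\bigskip
\noindent\textbf{Example 2 (continued).} In the stag hunt with burning, let $a^*$ be $(S,S)$ with $c=0$. Take $B=A$, $g=0.9$, $L=5$, and $D=6$. Then $\eta=0.81/7.8>0.1$. The actions $(S,c)$ with $c\ge1$ lose $c$ against $S$ and $c+4$ against $H$, so they satisfy (L2). Condition (L1) is immediate, (L3) is vacuous, and $(D+L)/g<13$. \hfill$\Box$

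\begin{cor}\label{near}
Let $G_0$ be a game that iterated strict dominance reduces to a single profile $e$. There is a game $G_0'$, obtained by replacing actions of $G_0$ with finitely many copies, such that every neighborhood of $G_0'$ contains a nonempty open set of games with the following properties.
\begin{itemize}
\item[(i)] The subgame perfect payoffs of $G^T$ converge to $\mathcal F$, which has nonempty interior.
\item[(ii)] $G$ is a ladder game in which $a^*$ is a copy of $e$. Hence all stable payoffs of $G^T$ are within $O(1/T)$ of $u(a^*)$.
\end{itemize}
If $n=2$, then for almost all of these games $\Me$ and $\KM$ are nonempty and converge to $\{u(a^*)\}$, and the bound in (ii) holds for every member of every Mertens-stable set.
\end{cor}

\subsection{A Folk Theorem for Common Interest Games}

The game $G$ has \emph{common interests} if there is a profile $a^*$ with $\ell_i(a)>0$ for all $i$ and all $a\ne a^*$. We assume this throughout the subsection.

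Describe a mixed action of player $i$ by the probabilities of the actions other than $a_i^*$. A mixed profile is then a point of $\R^m$, where $m=\sum_i(|A_i|-1)$. For $f:A\to\R^n$, define
\[
\Phi_f(\alpha)=\big(f_i(a_i,\alpha_{-i})-f_i(a_i^*,\alpha_{-i})\big)_{i,\;a_i\ne a_i^*}\in\R^m .
\]

\begin{defin}[Regular mixed equilibrium]
A profile $\alpha$ is a regular mixed equilibrium of $f$ if it is completely mixed, $\Phi_f(\alpha)=0$, and the Jacobian of $\Phi_f$ at $\alpha$ is invertible. Its value is $f(\alpha)$.
\end{defin}

This is regularity in the sense of Harsanyi (1973). It is unaffected by adding a constant vector to $f$ or multiplying $f$ by a nonzero number. In particular, $u$ and $\ell$ have the same regular mixed equilibria.

The construction of Example 1 leads to the following sets of total losses. Let $\Lambda_0=\{0\}$ and
\[
\Lambda_{k+1}=\{0\}\cup\big\{(\ell+w)(\alpha):\ w:A\to\Lambda_k,\ \alpha\text{ is a regular mixed equilibrium of }\ell+w\big\}.
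\]
The loss $0$ stands for playing $a^*$ in all remaining periods. By induction, $\Lambda_k\subseteq\Lambda_{k+1}$.

\begin{prop}\label{index}
If $y\in\Lambda_T$, then $u(a^*)-y/T\in\Ind$.
\end{prop}

\begin{theo}\label{folk}
Let $G$ be a full-dimensional game with common interests and a regular mixed equilibrium. Then $\Ind$, $\Me$, and $\KM$ all converge to $\mathcal F$.
\end{theo}

The difficulty is that exact indifference must be maintained although continuation losses cannot be chosen from a continuum. Regularity lets the mixed actions absorb small rounding errors, but these errors may grow from period to period. We control them by occasionally inserting a period in which one very unlikely profile is used to offset the errors made at all other profiles.

\section{Discussion\label{discussion}}

\subsection{Dominated Actions}

The stag hunts with and without burning differ only in strictly dominated stage actions. Yet every feasible and individually rational payoff is a limit of stable payoffs in one, and no payoff other than $(4,4)$ is such a limit in the other. This does not conflict with the dominance properties of stable sets, because an action that is dominated in $G$ can be part of an undominated strategy of $G^T$. It does mean that a modeler who uses stability cannot safely omit wasteful actions from the stage game.

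\subsection{Games Not Covered}

We do not characterize the limit of stable payoffs for every stage game. Theorem~\ref{folk} covers all full-dimensional $2\times2$ games with two strictly Pareto ranked strict equilibria, since these have common interests and a regular mixed equilibrium. The battle of the sexes falls under neither theorem. It has no continuation that is best for both players, and both proofs use one. Its limit set remains open.

\subsection{Related Literature}

The closest papers are van Damme (1989) and Osborne (1990). Osborne's criterion rejects a pure path if some deviation is justified by just one continuation path, from which the opponent cannot profitably depart. Theorem~\ref{anti} must also deal with deviations that are justified by lotteries over continuations, and it bounds all stable outcomes uniformly in the horizon. Theorem~\ref{folk} shows how much depends on the restriction to pure paths. We are not aware of an earlier determination of the limit of stable payoffs for a stage game satisfying the hypotheses of the folk theorem.

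Norman (2018) shows that profiles with inefficient pure static equilibrium continuations are not stable in infinitely repeated games with patient players. Al-Najjar (1995) proposes a different forward induction solution for finitely repeated games, and Demichelis (2012) obtains asymptotic efficiency from evolutionary stability.

Signaling future actions by burning money is an idea of van Damme (1989) and Ben-Porath and Dekel (1992). In their basic selection result, one player burns money before the game is played. Here the opponent moves, and may randomize, at the same time, and the amount that can be burnt in a period is bounded while the stakes grow with $T$. Our trembles act like the commitment types that Aumann and Sorin (1989) use to select among pure equilibria of common interest games. Cripps and Thomas (1997) show that a commitment type need not select the efficient payoff once players mix. The ladder is what overcomes mixing in Theorem~\ref{anti}.

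That lotteries can disarm forward induction is the insight of Gul and Pearce (1996). Our results show that the players' own randomizations can replace their public device in some repeated games and cannot in others.

The proof of Theorem~\ref{folk} uses the recursive method of Abreu, Pearce, and Stacchetti (1990), the half-space decompositions of Fudenberg, Levine, and Maskin (1994), and a distance estimate in the style of Blackwell (1956). H\"orner and Renault (2023) adapt the first two tools to finite horizons. Keeping players indifferent among their actions is familiar from belief-free equilibria (Ely, H\"orner, and Olszewski, 2005). What we add is a construction that keeps every mixed equilibrium regular and starts from just two static equilibria, which is what yields a nonzero index.

\appendix
\section{Proofs}

\subsection*{Proof of Proposition~\ref{generic}}

Fix $T$ and sets $I$ and $J$ of pure strategies of the two players. For $w\in\R^A$, let $P(w)$ be the $I\times J$ matrix of payoffs in $G^T$ of a player with stage payoff $w$. It is linear in $w$. Consider the linear system
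\[
x^\top P(w)=c\mathbf 1^\top,\qquad x^\top\mathbf 1=1
\]
in $(x,c)\in\R^I\times\R$. The ranks of its coefficient matrix and its augmented matrix are constant outside a proper algebraic subset of $\R^A$. So it is solvable either for almost no $w$ or for almost every $w$.

An equilibrium with supports $I$ and $J$ gives a solution for $w=u_2$. In the first case, almost no game has such an equilibrium. In the second case, for almost every $u_1$ we can fix a solution $(x,c)$ for $w=u_1$. Any equilibrium $\sigma$ with these supports and payoff $v$ satisfies $P(u_1)\sigma_2=v_1\mathbf 1$, so $v_1=x^\top P(u_1)\sigma_2=c$.

The argument for player 2 is symmetric. There are finitely many pairs $(I,J)$ for each $T$, and countably many $T$. Finally, a continuous function with finitely many values is constant on connected sets. \hfill$\Box$

\subsection*{Proof of Theorem~\ref{anti}}

Let $\mathcal S$ be a prestable set of $G^T$. Let $\tau_i^k$ be the mixed strategy that, independently at each history, chooses $a_i^*$ with probability $1-1/k$ and a uniformly random action otherwise. It is completely mixed. By prestability there are $\varepsilon_k\downarrow0$ and profiles $\sigma^k$, whose distance from $\mathcal S$ tends to zero, such that each $\sigma_i^k$ is a best reply to
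\[
\pi^k_{-i},\qquad\text{where }\pi_j^k=(1-\varepsilon_k)\sigma_j^k+\varepsilon_k\tau_j^k .
\]
Let $\beta^k$ be the behavior profile equivalent to $\pi^k$. Along a subsequence, $\sigma^k\to\sigma\in\mathcal S$ and $\beta^k\to\beta$. Since $\pi^k\to\sigma$, the profiles $\sigma$ and $\beta$ induce the same outcome.

For a history $h$, let $W_i(h)$ be player $i$'s expected loss in the remaining periods under $\beta$. Let $V_i(h)\le W_i(h)$ be the smallest such loss that $i$ can achieve against $\beta_{-i}$. Both are zero at terminal histories. At other histories, put
\[
Q_i(h,a_i)=\sum_{a_{-i}}\beta_{-i}(h)(a_{-i})\big[\ell_i(a_i,a_{-i})+V_i(h,(a_i,a_{-i}))\big].
\]
Then $V_i(h)=\min_{a_i}Q_i(h,a_i)$. Call $a_i$ \emph{optimal} at $h$ if it attains this minimum.

\begin{lem}\label{fi}
If $a_i\ne a_i^*$ and $\beta_i(h)(a_i)>0$, then $a_i$ is optimal at $h$, and every earlier action of $i$ along $h$ was optimal at the history where it was taken.
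\end{lem}

\noindent\textit{Proof.} Suppose that one of these actions is not optimal. By continuity it is not optimal against $\beta_{-i}^k$ for large $k$. Let $\Sigma$ be the set of pure strategies of $i$ consistent with $h$, and let $\Sigma'\subseteq\Sigma$ consist of those that choose $a_i$ at $h$. Since $\beta^k_{-i}$ is completely mixed, every strategy in $\Sigma'$ takes the suboptimal action with positive probability and is not a best reply. Thus $\sigma_i^k(\Sigma')=0$, and
\[
\beta_i^k(h)(a_i)=\frac{\pi_i^k(\Sigma')}{\pi_i^k(\Sigma)}\le\frac{\tau_i^k(\Sigma')}{\tau_i^k(\Sigma)}\le\frac1k .
\]
Hence $\beta_i(h)(a_i)=0$, a contradiction. \hfill$\Box$

\bigskip
We prove by backward induction that every history $h$ has the following properties.
\begin{itemize}
\item[(a)] If $h$ is not terminal, then for each $i$ the optimal actions at $h$ and the support of $\beta_i(h)$ lie in $B_i$.
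\item[(b)] $V_1(h)\in\{0\}\cup[g,D]$.
\item[(c)] $W_1(h)\le V_1(h)+L$.
\item[(d)] $0\le V_i(h)\le W_i(h)\le M$ for all $i$.
\end{itemize}
They hold at terminal histories. Fix a nonterminal $h$ and assume them at all histories that strictly extend $h$. Write $\mu=\beta_2(h)$.

\medskip
\noindent\emph{Step 1: Property (a).} Follow the deletions in (L3). Suppose that the actions deleted so far have probability zero under $\beta(h)$. Against $\beta_{-i}(h)$, the next deleted action $a_i$ has a current loss that exceeds that of some mixed action by more than $M$. All continuation values $V_i$ lie in $[0,M]$, so $a_i$ is not optimal. As $a_i\ne a_i^*$, it has probability zero by Lemma~\ref{fi}. This proves (a). Losses are nonnegative on $B$, so also $V_i(h)\ge0$ for all $i$.

\medskip
\noindent\emph{Step 2: Player 2 follows player 1.} Let $h'$ equal or extend $h$. Call the nonterminal histories of the form $(h',a^*,\dots,a^*)$, including $h'$, the \emph{$a^*$-path from $h'$}. We claim:
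\begin{equation}\label{follow}
\text{if $\beta_1$ chooses $a_1^*$ surely along the $a^*$-path from $h'$, then } V_1(h')=W_1(h')=0 .
\end{equation}
Indeed, players $j\ge3$ choose $a_j^*$ by (a). From any history on the path, player 2 can therefore secure zero loss by always choosing $a_2^*$. Any other $b\in B_2$ gives her a loss of at least $\ell_2(a_1^*,b)>0$, so it is not optimal. By (a) and Lemma~\ref{fi}, she chooses $a_2^*$ surely along the path. Thus $0\le V_1(h')\le W_1(h')=0$.

If player 1 takes a suboptimal action at $h$, then by Lemma~\ref{fi} he chooses $a_1^*$ at every later history. So (\ref{follow}) gives
\begin{equation}\label{mistake}
a_1\text{ not optimal at }h\ \Longrightarrow\ V_1(h,(a_1,b))=W_1(h,(a_1,b))=0\text{ for all }b\in B_2 .
\end{equation}

\medskip
\noindent\emph{Step 3: If $V_1(h)<g$, then $V_1(h)=0$.} Let $V_1(h)<g$. Suppose that at some history $h'$ on the $a^*$-path from $h$, the strategy $\beta_1$ gives positive probability to some $a_1\ne a_1^*$. By Lemma~\ref{fi}, the action $a_1$ is optimal at $h'$, and $a_1^*$ is optimal at all earlier histories of the path.

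Complete these choices to a continuation strategy that takes an optimal action everywhere. Its expected loss from $h$ is $V_1(h)$. By (a), every play that it generates against $\beta_{-1}$ stays in $B$. None of these plays is constantly $a^*$, since each leaves the path at $h'$ or earlier. So (L1) gives $V_1(h)\ge g$, a contradiction. Hence (\ref{follow}) applies at $h$.

\medskip
\noindent\emph{Step 4: Expected continuation losses miss an interval.} Order the probabilities of $\mu$ on $B_2$ as $\mu_1\ge\dots\ge\mu_N$. Let $s_k=\sum_{j\ge k}\mu_j$, with $s_{N+1}=0$. There is a $k$ with $g\mu_k-Ds_{k+1}\ge\eta$. Otherwise $s_k<(1+D/g)s_{k+1}+\eta/g$ for all $k$, which would give
\[
1=s_1<\frac{\eta}{g}\sum_{j=0}^{N-1}(1+D/g)^j=1 .
\]
For this $k$ put $p=Ds_{k+1}$ and $q=g\mu_k$. Then $0\le p<q\le g$ and $q-p\ge\eta$.

Consider any numbers $x_1,\dots,x_N\in\{0\}\cup[g,D]$. If $x_j>0$ for some $j\le k$, then $\sum_j\mu_jx_j\ge q$. Otherwise $\sum_j\mu_jx_j\le p$. By (b) at the successors of $h$, it follows that
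\begin{equation}\label{hole}
\sum_{b}\mu(b)V_1(h,(a_1,b))\notin(p,q)\quad\text{for every }a_1 .
\end{equation}

\medskip
\noindent\emph{Step 5: Property (b).} By Step 3 it remains to show $V_1(h)\le D$. Suppose that $v:=V_1(h)>D$. We have $v\le Q_1(h,a_1^*)\le L+D$. So $(v-q,v-p)$ is an interval of length at least $\eta$ inside $[D-g,D+L]$.

The inequalities in (L2) remain true with $\mu$ in place of $b$. Take the largest $j$ with $\ell_1(a_1^j,\mu)\le v-q$. It exists and is less than $r$, and the action $a_1=a_1^{j+1}$ satisfies $v-q<\ell_1(a_1,\mu)<v-p$. That is,
\[
v-\ell_1(a_1,\mu)\in(p,q).
\]
If $a_1$ is not optimal, then (\ref{mistake}) gives $Q_1(h,a_1)=\ell_1(a_1,\mu)<v$, which contradicts the definition of $v$. If $a_1$ is optimal, then the sum in (\ref{hole}) equals $v-\ell_1(a_1,\mu)$, which contradicts (\ref{hole}). This proves (b).

\medskip
\noindent\emph{Step 6: Properties (c) and (d).} The loss $W_1(h)$ is an average, over $a_1$ in the support of $\beta_1(h)$, of
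\[
\ell_1(a_1,\mu)+\sum_b\mu(b)W_1(h,(a_1,b)).
\]
If $a_1$ is optimal, this is at most $V_1(h)+L$ by (c) at the successors. If not, then $a_1=a_1^*$ by Lemma~\ref{fi}, and the expression equals $\ell_1(a_1^*,\mu)\le L$ by (\ref{mistake}). This proves (c), and hence $W_1(h)\le D+L\le M$.

From $h$ on, play under $\beta$ stays in $B$, and each profile other than $a^*$ costs player 1 at least $g$. The expected number of periods with such a profile is therefore at most $(D+L)/g$. Each of them costs every other player at most $L$. This proves (d) and completes the induction.

\medskip
Applying Step 6 at the empty history gives the assertions about the outcome of $\sigma\in\mathcal S$. \hfill$\Box$

\subsection*{Proof of Corollary~\ref{near}}

Let $Z$ be the stag hunt with burning, with the constants given after Theorem~\ref{anti}. Add players $3,\dots,n$, who have no choice to make and receive player 2's payoff. Then lower the payoffs of all players $i\ge2$ slightly at every profile other than $(S,S)$ without burning. Now all inequalities in (L1) and (L2) are strict. The profiles $(S,S)$ and $(H,H)$ without burning are strict equilibria, and every player strictly prefers the first.

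Let $G_\varepsilon$ be the game in which each player chooses an action in $G_0$ and an action in $Z$, and receives the payoff from $G_0$ plus $\varepsilon$ times the payoff from $Z$. Let $G_0'$ be the game obtained in this way for $\varepsilon=0$. Let $B$ consist of the profiles whose first part is $e$. For $\varepsilon>0$, conditions (L1) and (L2) hold strictly with $g$, $L$, $D$, and hence $\eta$ and $M$, multiplied by $\varepsilon$.

If an action is deleted in $G_0$, each of its copies is dominated in $G_\varepsilon$ by the same margin: use the dominating mixed action and keep the action in $Z$ fixed. These finitely many margins do not depend on $\varepsilon$, so (L3) holds for small $\varepsilon$.

All these conditions are finitely many strict inequalities. They hold on a neighborhood of $G_\varepsilon$, as does the existence of two strictly Pareto ranked strict equilibria. Since $|A|>n$, the full-dimensional games form an open dense subset of this neighborhood. In each of them $u(a^*)$ is strictly individually rational, so $\mathcal F$ has nonempty interior. The folk theorem gives (i), Theorem~\ref{anti} gives (ii), and Proposition~\ref{generic} gives the last assertion. \hfill$\Box$

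\subsection*{Proof of Proposition~\ref{index}}

Unfold the definition of $y\in\Lambda_T$, starting at the empty history. If the loss assigned to a history $h$ is zero, prescribe $a^*$ at $h$ and at all its extensions. Otherwise write this loss as $(\ell+w^h)(\alpha^h)$, prescribe $\alpha^h$ at $h$, and assign the loss $w^h(a)$ to $(h,a)$. Let $X$ be the set of histories of the second kind. They are nonterminal because $\Lambda_0=\{0\}$.

The resulting behavior profile has total loss $y$. Call a history \emph{reached} if this profile gives it positive probability. All histories in $X$ and their immediate successors are reached. Let $C$ be the set of mixed strategy profiles with the same outcome. Membership in $C$ fixes, for each player and each reached history, the probability of that player's strategies consistent with the history. So $C$ is a product of compact convex sets. We show that $C$ is a component of index $\pm1$.

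\medskip
\noindent\emph{Step 1: Removing inferior replies.} Let $R_i$ be the set of pure strategies of $i$ that choose $a_i^*$ at every reached nonterminal history outside $X$ with which they are consistent. Profiles in $C$ use only such strategies.

Fix $\sigma\in C$. By the indifference conditions and backward induction on $X$, every pure strategy of $i$ has expected loss $y_i$ against $\sigma_{-i}$ in the periods before play leaves $X$. A strategy in $R_i$ loses nothing afterwards. Any other strategy produces with positive probability a later profile different from $a^*$, and so loses strictly more by common interests. Thus the pure best replies to $\sigma$ are exactly the members of $R_i$. In particular, $C$ consists of equilibria.

By compactness, the best reply correspondence maps a neighborhood of $C$ into the face $\prod_i\Delta(R_i)$. All equilibria near $C$ lie in this face, and restricting to it does not change the fixed point index. We may therefore work in the game $\Gamma$ with strategy sets $R_i$. If $X$ is empty, then $C$ is the whole strategy space of $\Gamma$ and has index $1$. Assume that $X$ is nonempty.

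\medskip
\noindent\emph{Step 2: Behavior coordinates.} In $\Gamma$, losses depend only on the behavior $z=(z^h)_{h\in X}\in(\R^m)^X$. Denote them by $Y_i(z)$, and let $z^*=(\alpha^h)_{h\in X}$. Let $\Psi_i(z)$ be the gradient of $Y_i$ in player $i$'s own coordinates, and let $\Psi=(\Psi_i)_i$. The coordinates of $\Psi$ belonging to $h$ are
\[
\Pr\nolimits_z(h)\,\Phi_{\ell+w_z^h}(z^h),
\]
where $w_z^h(a)$ is the continuation loss under $z$ after $(h,a)$.

At $z^*$ the first factor is positive and the second is zero. The second factor depends only on behavior at $h$ and at extensions of $h$. So the Jacobian of $\Psi$ at $z^*$ is block triangular, and its diagonal blocks are invertible by regularity. Hence $z^*$ is a nondegenerate zero of $\Psi$.

Let $\phi(z)=z-t\Psi(z)$. For a small ball $O$ around $z^*$ and a small $t>0$, the points of $O$ and $\phi(O)$ are completely mixed, and $z^*$ is the only fixed point of $\phi$ in $O$. It has index $\pm1$. By Taylor's theorem we may also assume that
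\begin{equation}\label{gain}
Y_i(\phi_i(z),z_{-i})\le Y_i(z)-\tfrac t2|\Psi_i(z)|^2\qquad\text{for all $i$ and all }z\in O .
\end{equation}

\medskip
\noindent\emph{Step 3: The index.} Let $\zeta$ send a mixed profile of $\Gamma$ near $C$ to its behavior on $X$. It is continuous, and $\zeta^{-1}(z^*)=C$. Let $\iota$ send $z$ to the mixed profile that randomizes independently according to $z$ on $X$ and chooses $a^*$ elsewhere. Then $\zeta\circ\iota$ is the identity near $z^*$. Put $F=\iota\circ\phi\circ\zeta$ on a small neighborhood $U$ of $C$.

For two mixed profiles, let $\operatorname{gain}(\sigma',\sigma)$ be the sum over $i$ of the payoff gain from replacing $\sigma_i$ by $\sigma_i'$ against $\sigma_{-i}$. This is affine in $\sigma'$ and zero at $\sigma'=\sigma$. By (\ref{gain}), $\operatorname{gain}(F(\sigma),\sigma)>0$ on $U\setminus C$. So $U\setminus C$ contains no equilibrium, and $C$ is a component.

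Nash's map also has positive gain at every profile that is not an equilibrium. The linear homotopy between Nash's map and $F$ therefore has no fixed point in $U\setminus C$. Thus the index of $C$ is the index of $F$ on $U$. By commutativity of the fixed point index, this is the index of $\zeta\circ\iota\circ\phi=\phi$ at $z^*$, which is $\pm1$. \hfill$\Box$

\subsection*{Proof of Theorem~\ref{folk}}

Write $|\cdot|$ for the Euclidean norm, $\ball(c,r)$ for a closed ball in $\R^n$, and $\|f\|=\max_a|f(a)|$. A set is \emph{$\rho$-dense} in a region if every point of the region is within distance $\rho$ of some point of the set. Constants in this proof are unrelated to those of Definition~\ref{ladder}.

We repeatedly use the implicit function theorem in the following form. If $\alpha$ is a regular mixed equilibrium of $f$, then for small $\|e\|$ the game $f+e$ has a regular mixed equilibrium within $O(\|e\|)$ of $\alpha$, whose value is within $O(\|e\|)$ of $f(\alpha)$.

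\begin{lem}\label{form}
For every completely mixed $\alpha$ there is $q_\alpha:A\to\R$ whose extension vanishes at $\alpha$ together with its gradient, and such that $\alpha$ is a regular mixed equilibrium of $a\mapsto q_\alpha(a)d$ for every $d\in\R^n$ with nonzero coordinates.
\end{lem}

\noindent\textit{Proof.} Partition the $m$ coordinates into blocks by player. The Jacobian of $\Phi_\ell$ at the regular mixed equilibrium of $G$ is invertible and has zero diagonal blocks. So there is a permutation $\pi$ of the coordinates such that $k$ and $\pi(k)$ always belong to different players.

Consider a symmetric matrix with zero diagonal blocks and indeterminate entries $x_{kl}=x_{lk}$ elsewhere. In its determinant, the monomial $\prod_kx_{k\pi(k)}$ arises only from permutations obtained by reversing cycles of $\pi$. These all have the same sign, so the determinant is not identically zero. Fix an invertible matrix $P$ of this form.

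The function $q_\alpha(\alpha')=\frac12(\alpha'-\alpha)^\top P(\alpha'-\alpha)$ is affine in each player's mixed action, so it is the extension of a function on $A$. The map $\Phi_{q_\alpha d}$ sends $\alpha'$ to $P(\alpha'-\alpha)$ with player $i$'s block multiplied by $d_i$. The assertions follow. \hfill$\Box$

\begin{lem}[A coarse grid]\label{coarse}
There is $\rho_0$ such that, for every $r$, some $\Lambda_k$ is $\rho_0$-dense in some ball of radius $r$.
\end{lem}

\noindent\textit{Proof.} Let $\Lambda=\bigcup_k\Lambda_k$. Every finite subset of $\Lambda$ lies in some $\Lambda_k$. Let $d$ be the loss at the regular mixed equilibrium of $G$. Its coordinates are positive. Call $c$ a \emph{base point} if $c+jd\in\Lambda$ for all integers $j\ge0$. Constant continuation losses show that $0$ is a base point.

Fix a completely mixed $\alpha$. For large $K$ let $t(a)=\lfloor Kq_\alpha(a)\rfloor+K'$, where the integer $K'$ makes $t$ nonnegative. As $K\to\infty$, the game $(\ell+td-K'd)/K$ converges to $q_\alpha d$. Hence for large $K$ the game $\ell+td$ has a regular mixed equilibrium $\alpha'$ as close to $\alpha$ as we wish. Let $v=\ell(\alpha')+t(\alpha')d$ be its value. If $c$ is a base point, the continuation losses $w(a)=c+(j+t(a))d$ show that $c+v+jd\in\Lambda$ for all $j\ge0$. So $c+v$ is a base point.

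By full dimension the vectors $\ell(a)$ span $\R^n$. We can therefore carry out this construction $n$ times so that the resulting vectors $\ell(\alpha')$ are linearly independent. The corresponding values $v^1,\dots,v^n$, together with $d$, span $\R^n$, and $\Lambda$ contains all nonnegative integer combinations of these $n+1$ vectors.

Choose a basis among them, and let $\rho_0$ be the sum of the norms of its members. The nonnegative integer combinations of the basis are $\rho_0$-dense in the cone it generates. This cone contains balls of every radius, and each ball requires only finitely many of the combinations. \hfill$\Box$

\begin{lem}[Refining the grid]\label{refine}
For every $\theta\in(0,1)$ there is $\kappa>0$ such that the following holds for all $k$, $y$, and $\rho>0$. If $\Lambda_k$ is $\rho$-dense in $\ball(y,\|\ell\|+\kappa\rho)$, then $\Lambda_{k+1}$ has a point within $\theta\rho$ of $y$.
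\end{lem}

\noindent\textit{Proof.} Choose a completely mixed $\alpha$ that gives the profile $a^*$ a probability $p\le\theta/2$. Let $f=q_\alpha\mathbf 1$. Since $f$ and its gradient vanish at $\alpha$, for small $\|e\|$ the game $f+e$ has a regular mixed equilibrium with value $e(\alpha)+O(\|e\|^2)$. By rescaling, there are $c_0,c_1>0$ such that, whenever $s>0$ and $\|e\|\le c_0s$, the game $sf+e$ has a regular mixed equilibrium with value within $c_1\|e\|^2/s$ of $e(\alpha)$.

Choose $K$ so large that
\[
1+1/p\le c_0K,\qquad c_1(1+1/p)^2/K\le\theta/2,
\]
and let $\kappa=K\|f\|+1/p$. Put $y_a=y-\ell(a)+K\rho f(a)$.

For $a\ne a^*$, choose $w(a)\in\Lambda_k$ within $\rho$ of $y_a$, and let $e(a)=w(a)-y_a$. Define
\[
\xi=-\frac1p\sum_{a\ne a^*}\alpha(a)e(a),\qquad\text{so that }|\xi|\le\rho/p .
\]
Choose $w(a^*)\in\Lambda_k$ within $\rho$ of $y_{a^*}+\xi$, and let $e(a^*)=w(a^*)-y_{a^*}$. All points that we have approximated lie in the given ball.

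By construction, $\|e\|\le(1+1/p)\rho$ and $|e(\alpha)|=p|e(a^*)-\xi|\le\theta\rho/2$. Since $\ell+w=y+K\rho f+e$, the first paragraph applies with $s=K\rho$. It gives a regular mixed equilibrium of $\ell+w$ with value within $\theta\rho$ of $y$. \hfill$\Box$

\bigskip
With $\theta=1/2$, each application of Lemma~\ref{refine} halves the mesh and reduces the radius by an amount that does not depend on the radius. Starting from a sufficiently large ball in Lemma~\ref{coarse}, we obtain:
\begin{equation}\label{seed}
\text{for all $r,\rho>0$, some $\Lambda_k$ is $\rho$-dense in some ball of radius $r$.}
\end{equation}

Now fix an interior point $v$ of $\mathcal F$ and let $x=u(a^*)-v$. Then $x$ is interior to $\operatorname{conv}\ell(A)$, and
\begin{equation}\label{ir}
0<x_i<\max_{\alpha_{-i}}\min_{a_i}\ell_i(a_i,\alpha_{-i})\qquad\text{for all }i .
\end{equation}

\begin{lem}[Half-spaces]\label{half}
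For every unit vector $\lambda$ with $\lambda\cdot x\ge0$, there is $f:A\to\R^n$ that has a regular mixed equilibrium of value $0$ and satisfies $\lambda\cdot(\ell(a)-f(a)-x)>0$ for all $a$.
\end{lem}

\noindent\textit{Proof.} We first find $f$ satisfying the inequalities, and a completely mixed $\alpha$, such that $f_i(a_i,\alpha_{-i})=0$ for all $i$ and $a_i$.

Suppose that $\lambda_i$ and $\lambda_j$ are nonzero for some $i\ne j$. As $x$ is interior, there is a completely mixed $\alpha$ with $\lambda\cdot\ell(\alpha)>\lambda\cdot x$. Let $\psi(a)=\lambda\cdot(\ell(a)-\ell(\alpha))$, and put
\[
f_i(a)=\frac{\psi(a)-\psi(a_i,\alpha_{-i})}{\lambda_i},\qquad f_j(a)=\frac{\psi(a_i,\alpha_{-i})}{\lambda_j},
\]
with all other coordinates zero. The equalities hold because $\psi(\alpha)=0$. The inequalities hold because $\lambda\cdot(\ell(a)-f(a))=\lambda\cdot\ell(\alpha)$.

Otherwise $\lambda$ has a single nonzero coordinate $i$, and $\lambda_i=1$ because $x_i>0$. By (\ref{ir}) there is a completely mixed $\alpha$ with $\ell_i(a_i,\alpha_{-i})>x_i$ for all $a_i$. Take $f_i(a)=\ell_i(a)-\ell_i(a_i,\alpha_{-i})$, with all other coordinates zero.

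In either case, replace $f$ by $f+tq_\alpha\mathbf 1$. This preserves the equalities and, for small $t$, the inequalities. The Jacobian determinant at $\alpha$ is a polynomial in $t$ whose coefficient of $t^m$ is nonzero by Lemma~\ref{form}. So $\alpha$ is regular for all small $t\ne0$. \hfill$\Box$

\begin{lem}[Moving the grid]\label{move}
There are $\gamma,r_0,\rho_1>0$ and $K\ge2$ such that the following holds for all $k$, $c$, $r\ge r_0$, and $\rho\le\rho_1$. If $\Lambda_k$ is $\rho$-dense in $\ball(c,r)$, then $\Lambda_{k+1}$ is $K\rho$-dense in $\ball(c+x,r+\gamma)$.
\end{lem}

\noindent\textit{Proof.} The inequalities in Lemma~\ref{half} are open in $\lambda$, as is $\lambda\cdot x<0$. By compactness of the sphere, there are a finite family of games $f$ from that lemma and $\gamma>0$ such that every unit vector $\lambda$ satisfies one of the following:
\begin{itemize}
\item[(A)] $\lambda\cdot(-x)\ge2\gamma$;
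\item[(B)] for some $f$ in the family, $\lambda\cdot(\ell(a)-f(a)-x)\ge2\gamma$ for all $a$.
\end{itemize}
Let $c_2$ bound the norms of $x$ and of all vectors $\ell(a)-f(a)-x$, and put $r_0=\max\{c_2,c_2^2/(2\gamma)\}$. If $|\xi|\le c_2$, $\lambda\cdot\xi\ge2\gamma$, and $0\le s\le r+\gamma$, then
\begin{equation}\label{dist}
|s\lambda-\xi|^2\le s^2-4\gamma s+c_2^2\le r^2 .
\end{equation}
For the last inequality, note that the middle expression is convex in $s$. It equals $c_2^2$ at $s=0$ and $r^2-2\gamma r-3\gamma^2+c_2^2$ at $s=r+\gamma$.

Take $y\in\ball(c+x,r+\gamma)$ and write $y=c+x+s\lambda$ with $|\lambda|=1$ and $0\le s\le r+\gamma$. In case (A), (\ref{dist}) with $\xi=-x$ gives $y\in\ball(c,r)$. Then $\Lambda_k\subseteq\Lambda_{k+1}$ already has a point within $\rho$ of $y$.

In case (B), (\ref{dist}) gives $y+f(a)-\ell(a)\in\ball(c,r)$ for every $a$. Choose $w(a)\in\Lambda_k$ within $\rho$ of this point. Then $\ell+w=y+f+e$ with $\|e\|\le\rho$. Since the family is finite, there are $\rho_1$ and $K\ge2$, depending only on the family, such that for $\rho\le\rho_1$ this game has a regular mixed equilibrium with value within $K\rho$ of $y$. \hfill$\Box$

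\bigskip
We now combine the lemmas. Take any integer $J$ with $J\gamma\ge\|\ell\|+1$. Let $\kappa$ be given by Lemma~\ref{refine} for $\theta=K^{-J}$, and choose $\rho>0$ with $K^J\rho\le\min\{\rho_1,1/\kappa\}$. By (\ref{seed}), some $\Lambda_{k_0}$ is $\rho$-dense in some ball $\ball(c,r_0)$.

After $J$ applications of Lemma~\ref{move}, the set $\Lambda_{k_0+J}$ is $K^J\rho$-dense in $\ball(c+Jx,r_0+J\gamma)$. Since $\|\ell\|+\kappa K^J\rho\le J\gamma$, Lemma~\ref{refine} shows that $\Lambda_{k_0+J+1}$ is $\rho$-dense in $\ball(c+Jx,r_0)$. The radius and the mesh have returned to their initial values, so we can repeat the cycle. For every $j\ge0$, the set $\Lambda_{k_0+j(J+1)}$ thus has a point within $\rho$ of $c+jJx$.

For $T\ge k_0$, take $j=\lfloor(T-k_0)/(J+1)\rfloor$. The sets $\Lambda_k$ increase, so we obtain $y_T\in\Lambda_T$ with $y_T/T\to Jx/(J+1)$. By Proposition~\ref{index},
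\[
\limsup_{T\to\infty}\operatorname{dist}(v,\Ind)\le\frac{|x|}{J+1}.
\]
As $J$ can be arbitrarily large, this distance tends to zero.

Finally, $u(a^*)$ strictly exceeds the mixed equilibrium payoff in each coordinate, so it is strictly individually rational. By full dimension, the compact convex set $\mathcal F$ has nonempty interior and is the closure of that interior. The functions $\operatorname{dist}(\cdot,\Ind)$ are $1$-Lipschitz, so they tend to zero uniformly on $\mathcal F$. Together with (\ref{chain}), this proves the theorem. \hfill$\Box$

\end{document}
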